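\documentclass[amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Universal fourth-order equations with polynomial and entire solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebraic differential equation is called universal when its solutions come arbitrarily close to every continuous function. Rubel's example has order four, but its solutions are glued from pieces. For approximation on compact intervals, Boshernitzan obtained entire solutions at order seven and polynomial solutions at order nineteen. We lower both orders to four. An explicit sequence of polynomials, built from Chebyshev polynomials, satisfies one nonautonomous fourth-order equation and is dense up to additive constants. An autonomous fourth-order equation has a single entire solution whose real translates are dense. With suitable random initial data, solutions of the latter equation converge in law to Brownian motion. We also give a fifth-order equation whose entire solutions approximate every uniformly continuous function uniformly on the whole line.
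\end{abstract}
\maketitle

\section{Introduction}

The solutions of one algebraic differential equation can imitate any continuous signal. Rubel discovered this in 1981, using an equation of order four \cite{Rubel}.

His solutions are not analytic, and the known constructions with more regular solutions need higher orders \cite{Bosh,LR,BP}. Garc\'ia-\~Nustes, Hern\'andez-Garc\'ia and Gonz\'alez \cite{GHG} wrote down a seventh-order system for a universal family of entire functions due to Boshernitzan. They also related universality to exactly solvable chaos, statistical independence and noise.

In this paper we will show that order four is enough for entire solutions, and even for polynomial solutions. We will first construct the universal functions and then derive their equations. We will also prove a white-noise limit and a result on the whole real line.

\section{Universal differential equations}

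An algebraic differential equation of order $r$ is a relation $P(t,y,y',\dots,y^{(r)})=0$, where $P$ is a nonzero polynomial. We say that it has \emph{Rubel's form} if $P$ involves neither $t$ nor $y$. A family of functions is \emph{universal} if it is dense in $C[I]$, with the uniform norm, for every compact interval $I\subset\R$.

Rubel's equation has $C^\infty$ solutions that approximate any continuous function on $\R$ within any positive continuous error bound. Duffin \cite{Duffin} and Briggs \cite{Briggs} found other fourth-order equations, again with piecewise defined solutions.

Buck \cite{Buck} and Boshernitzan \cite{Bosh} start from a dense family and eliminate its parameters. Boshernitzan proved that the entire functions
\begin{equation}
y(t)=bn\int_0^{t+a}\cos^{2n^2}(bs)\cos(e^s)\,ds+c
\label{bosh}
\end{equation}
form a universal family and satisfy one equation of order seven. This is the family used in \cite{GHG}. He also obtained order six for real-analytic solutions and order nineteen for polynomial solutions (see the accounts in \cite{GHG,CJ}). We know of no published improvement of these three orders.

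Laczkovich and Ruzsa \cite{LR} achieved uniform approximation on all of $\R$ by real-analytic solutions. Bournez and Pouly \cite{BP} achieved it, with any positive continuous error bound, for a polynomial system whose dimension they estimate at more than three hundred. These theorems do not provide entire solutions. Couturier and Jacquet \cite{CJ} reached order three on a compact interval, with an equation that is smooth instead of algebraic.

Our main results are the following.

\begin{theorem}\label{T1}
There is a nonzero polynomial $P$ with integer coefficients such that the real polynomials $y(t)$ satisfying
\begin{equation}
P(t,y',y'',y''',y'''')=0
\label{eqT1}
\end{equation}
form a universal family. There is also a fifth-order equation of Rubel's form, with integer coefficients, that has this property. If $y$ is required to lie in $\Q[t]$, the two statements hold with orders five and six.
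\end{theorem}

\begin{theorem}\label{T2}
There is a nonzero polynomial $P$ with coefficients in $\Z[\pi]$ such that
\begin{equation}
P(y',y'',y''',y'''')=0
\label{eqT2}
\end{equation}
has an entire solution $Y$, real on $\R$, whose translates $Y(t+a)$, $a>0$, form a universal family.
\end{theorem}

The order of such an equation is bounded by the number of algebraically independent quantities needed to express the derivatives of the solutions. In (\ref{bosh}), the high power of the cosine is a kernel that samples $\cos(e^s)$, and free parameters tune the sampling. We dispense with the kernel by sampling at stationary points of a phase. We dispense with the tuning parameters by using the fact that the sampled phase matters only modulo $2\pi$, so that they can be stored in the fine digits of one number.

\section{Oscillatory integrals}

We need the classical stationary phase formula in a form that is uniform in the endpoints.

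\begin{lemma}\label{L1}
Let $g,b$ be real functions with $C^5$ norms at most $K$ on an interval $J$ of length at most $K$. Suppose that $r_0\in J$, $g'(r_0)=0$, and $g'(r)/(r-r_0)\ge1/K$ for $r\ne r_0$. Then, for $\lambda\ge1$ and $[u,v]\subset J$,
\begin{equation}
\int_u^v b\,e^{i\lambda g}\,dr=b(r_0)\sqrt{\frac{2\pi}{\lambda g''(r_0)}}\;e^{i\lambda g(r_0)+i\pi/4}\,E+O(\lambda^{-1}),
\end{equation}
where $|E|\le C_0$ for an absolute constant $C_0$. If $u$ and $v$ are at distance at least $\eta>0$ from $r_0$, then $E=\mathbf 1_{u<r_0<v}+O(\eta^{-1}\lambda^{-1/2})$. The implied constants depend only on $K$.
\end{lemma}

\pf Write $g(r)-g(r_0)=\frac12(r-r_0)^2m(r)$. Then $1/K\le m\le K$, and $m$ is bounded in $C^3$ by Taylor's formula. The variable $z=(r-r_0)\sqrt{m(r)}$ satisfies $dz/dr=g'/z\ge K^{-3/2}$. The integral therefore equals $e^{i\lambda g(r_0)}\int B(z)e^{i\lambda z^2/2}dz$, where $B$ is bounded in $C^2$ and $B(0)=b(r_0)/\sqrt{g''(r_0)}$.

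Write $B=B(0)+zB_1$, with $B_1$ bounded in $C^1$. An integration by parts bounds the contribution of $zB_1$ by $O(\lambda^{-1})$. The term $B(0)$ gives the formula, with
\[
E=\frac{e^{-i\pi/4}}{\sqrt{2\pi}}\int_{\sqrt\lambda\,z(u)}^{\sqrt\lambda\,z(v)}e^{i\zeta^2/2}\,d\zeta .
\]
The Fresnel integral is bounded over all intervals, equals $\sqrt{2\pi}e^{i\pi/4}$ over $\R$, and has tails $O(1/|\zeta|)$. This proves the claims about $E$. \epf

Given a smooth real function $F$ and a real number $\psi$, put
\begin{equation}
\Phi(s)=F(s)\cos(s-\psi)-F'(s)\sin(s-\psi),\qquad G=F+F'',\qquad s_n=\pi n+\psi .
\label{Phi}
\end{equation}
Then $\Phi'(s)=-G(s)\sin(s-\psi)$, so $\Phi$ is stationary at each $s_n$. We call $J_n=[s_n-\pi/2,s_n+\pi/2]$ the $n$th cell.

\begin{lemma}\label{L2}
Let $A$ be a smooth real function, and let $A_n=A(s_n)>0$ and $G_n=G(s_n)\ge1$. Suppose that on $J_n$ the functions $A/A_n$ and $G/G_n$ have $C^5$ norms at most $K$, and that $G/G_n\ge1/K$. Then
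\begin{equation}
\int_{J_n}A\cos\Phi\,ds=A_n\sqrt{2\pi/G_n}\,\cos\bigl(F(s_n)-\pi/4\bigr)+O(A_n/G_n).
\end{equation}
The integral over any subinterval of $J_n$ is $O(A_n/\sqrt{G_n})$. The implied constants depend only on $K$.
\end{lemma}

\pf We have $\Phi(s_n+r)=(-1)^n[F(s_n)-G_ng(r)]$, where $g(r)=G_n^{-1}\int_0^rG(s_n+x)\sin x\,dx$. Hence $\cos\Phi$ is the real part of $e^{-iF(s_n)}e^{iG_ng}$. Here $g(0)=0$, $g''(0)=1$, and $g'(r)/r\ge2/(\pi K)$ for $|r|\le\pi/2$. Apply Lemma~\ref{L1} with $\lambda=G_n$. \epf

\section{Resonances and statistical independence}

Lemma~\ref{L2} turns an integral into an exponential sum. Such a sum moves appreciably only near resonances, where its phase advances by a multiple of $2\pi$ per step. This is the familiar picture behind van der Corput's method and the curlicues of Berry and Goldberg \cite{BG}.

We use the following form of Lemmas 4.2 and 4.7 of \cite{Tit}. Let $\varphi$ be real, with $\varphi'$ continuous, strictly monotone, and lying between two integers $m_1$ and $m_2$ on $[x_1,x_2]$. Then
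\begin{equation}
\sum_{x_1<n\le x_2}e^{2\pi i\varphi(n)}=\sum_{m=m_1}^{m_2}\int_{x_1}^{x_2}e^{2\pi i(\varphi(x)-mx)}dx+O(1),
\label{vdc}
\end{equation}
with a constant that depends only on $m_2-m_1$. Moreover, an integral on which $|\varphi'-m|\ge\eta$ is $O(1/\eta)$. By partial summation, a weight of bounded size and bounded total variation may be inserted on both sides of (\ref{vdc}).

Fix smooth functions $g,b$ on $J=[\alpha,\beta]$, with $g''>0$ and $b>0$. Fix real numbers $\gamma_n$ such that $e^{i\gamma_n}$ has period $q$, and write
\begin{equation}
e^{i\gamma_n}=\sum_{k=0}^{q-1}c_ke^{-2\pi ikn/q},\qquad c_{k+q}=c_k,\qquad \sum_{k=0}^{q-1}|c_k|^2=1 .
\label{four}
\end{equation}
Let $H$ be the finite set of integers $k$ for which $g'(u_k)=2k/q$ has a solution $u_k\in J$. Assume that no $u_k$ equals $\alpha$. Let $N\to\infty$ through real values, and let $\psi=\psi(N)\to\psi_0$. For $k\in H$ define
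\begin{equation}
v_k=g(u_k)-\frac{2k}{q}u_k,\qquad d_k=\frac{2|c_k|\,b(u_k)}{\sqrt{g''(u_k)}},\qquad \chi_k=\arg c_k+\frac{2k\psi_0}{q}.
\end{equation}
We compare the two functions
\begin{align}
Z_N(u)&=\sqrt{\frac{2\pi}{N}}\sum_{\alpha<s_n/N\le u}b(s_n/N)\cos\bigl(\gamma_n+Ng(s_n/N)-\pi/4\bigr),\\
S_N(u)&=\sum_{k\in H,\;u_k\le u}d_k\cos(Nv_k+\chi_k).
\end{align}

\begin{lemma}\label{L3}
For every closed interval $J'\subset J$,
\begin{equation}
\limsup_{N\to\infty}\;\sup_{J'}|Z_N-S_N|\le(C_0+1)\max\{d_k:u_k\in J'\},
\end{equation}
where an empty maximum is zero.
\end{lemma}

\pf Write the cosine as a real part and insert (\ref{four}). For each residue $k_0$ modulo $q$, apply the weighted form of (\ref{vdc}) to
\begin{equation}
\varphi(x)=\frac{N}{2\pi}\,g\Bigl(\frac{\pi x+\psi}{N}\Bigr)-\frac{k_0x}{q}.
\label{varphi}
\end{equation}
Its derivative $g'/2-k_0/q$ is increasing, and its range does not depend on $N$. Put $k=k_0+qm$ and $r=(\pi x+\psi)/N$. Uniformly for $u\in J$ we obtain
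\[
Z_N(u)=\sqrt{\frac{2N}{\pi}}\;{\rm Re}\sum_kc_k\,e^{2ik\psi/q-i\pi/4}\int_\alpha^ub(r)e^{iN(g(r)-2kr/q)}dr+O(N^{-1/2}),
\]
where $k$ runs over a fixed finite set containing $H$.

For $k\notin H$ there is no stationary point in $J$, and the integral is $O(1/N)$. For $k\in H$, Lemma~\ref{L1} gives the term $d_k\,{\rm Re}(E\,e^{i(Nv_k+\chi_k)})+o(1)$.

Let $2\eta>0$ be smaller than all distances between the points $\alpha$ and $u_k$, $k\in H$. If $|u-u_k|\ge\eta$, then $E=\mathbf 1_{u_k\le u}+o(1)$ uniformly. The same holds for $u\in J'$ when $u_k\notin J'$. Thus for each $u\in J'$ at most one term remains. It has $u_k\in J'$, and its error is at most $(C_0+1)d_k$. \epf

The jumps of $S_N$ sit at fixed places. The next lemma will let us prescribe their phases.

\begin{lemma}\label{L4}
Let $\xi\in\R$ be transcendental. Let $\ell_1,\dots,\ell_m\in\Q[X]$ be nonconstant, squarefree and pairwise coprime, with $\ell_j(\xi)>0$. If $a_j,b_j\in\Q(\xi)$ and $b_j\ne0$, then the numbers $v_j=a_j+b_j\sqrt{\ell_j(\xi)}$ are linearly independent over $\Q$.
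\end{lemma}

\pf No nonempty product of distinct $\ell_j(\xi)$ is a square in $\Q(\xi)\cong\Q(X)$. The square roots therefore generate an extension of degree $2^m$, and for each $j$ some automorphism changes the sign of the $j$th root alone. Applying it to a rational relation among the $v_j$, and subtracting, shows that the $j$th coefficient is zero. \epf

Suppose that the $v_k$ are linearly independent over $\Q$ and that $N$ is uniformly distributed in $[R,2R]$. By the Kronecker--Weyl theorem, the angles $Nv_k$ modulo $2\pi$ converge in law to independent uniform angles as $R\to\infty$. This is independence in the sense of Kac \cite{Kac}, as in \cite{GHG}. In particular, any list of angles $\theta_k$ is the limit of $Nv_k+\chi_k$ modulo $2\pi$ along some sequence $N\to\infty$. Fitting finitely many values in this way is a standard device for universal formulas \cite{Yar}.

We will choose the angles as follows. Let $f$ have Lipschitz constant $\Lambda$ on an interval with left endpoint $t_0$. Suppose that $t_1<\dots<t_m$ cut the interval into pieces of length at most $\eta$, and that $d_j>\Lambda\eta$ for all $j$. Taking $\cos\theta_j=(f(t_j)-f(t_{j-1}))/d_j$, we get
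\begin{equation}
\Bigl|f(t_0)+\sum_{j\ge1,\;t_j\le t}d_j\cos\theta_j-f(t)\Bigr|\le\Lambda\eta
\label{steer}
\end{equation}
throughout the interval.

\section{Universal polynomials}

For an even integer $M\ge2$, let $T_M$ be the Chebyshev polynomial and put $C_M(z)=(-1)^{M/2}T_M(z/M)$. For $|z|\le M$ we have $C_M(z)=\cos(M\arcsin(z/M))$. Define
\begin{equation}
N=M^{1/10},\qquad F(s)=N^5+s+N^2s^2+N^{-2}s^3,
\label{Fpoly}
\end{equation}
and consider the polynomials
\begin{equation}
p_M(t)=N^3\int_0^tC_M\Bigl(F(N\tau)\,C_M(N\tau)+F'(N\tau)\,C_M'(N\tau)\Bigr)\,d\tau .
\label{pM}
\end{equation}

\begin{proposition}\label{P1}
The polynomials $p_M+c$, with $M$ even and $c\in\R$, form a universal family.
\end{proposition}

\pf It suffices to approximate a function $f$ with Lipschitz constant $\Lambda$ on $J=[-T,T]$, where $T$ is a positive integer. Fix a transcendental number $L>\max(6T,3\Lambda^2)$. Implied constants may depend on $T$ and $L$.

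\emph{The staircase.} In Lemma~\ref{L3} take $q=1$, $\gamma_n=0$, $\psi=0$, $b=1$ and $g(u)=u+Lu^2+u^3$. Then $L\le g''\le3L$ on $J$, and $g'(-T)$ is irrational, so no $u_k$ equals $-T$. Solving $g'(u_k)=2k$ gives
\[
u_k=\frac{\sqrt{L^2+6k-3}-L}{3},\qquad v_k=\frac{(2k-1)L}{3}+\frac{2L^3}{27}-\frac{2}{27}(L^2+6k-3)^{3/2}.
\]
By Lemma~\ref{L4}, with $\ell_k=X^2+6k-3$, the $v_k$ are linearly independent over $\Q$. The points $u_k$ cut $J$ into pieces of length at most $2/L$, and
\[
2\Lambda/L<2/\sqrt{3L}\le d_k\le2/\sqrt L .
\]
Choose angles $\theta_k$ as in (\ref{steer}), and a sequence $N\to\infty$ along which $Nv_k\to\theta_k$ modulo $2\pi$. Along any such sequence, Lemma~\ref{L3} gives
\begin{equation}
\limsup\;\sup_J|f(-T)+Z_N-f|\le\frac{2\Lambda}{L}+\frac{2(C_0+1)}{\sqrt L}.
\label{close}
\end{equation}

\emph{Storing $L$ in the digits of $N$.} We modify each term of the sequence three times. A change of size $O(N^{-1})$ makes $\pi^2(N^2-L/N)$ a multiple of $2\pi$. A further change of size $O(N^{-4})$ makes $N^5$ a multiple of $2\pi$. A last change of size $O(N^{-9})$ makes $M=N^{10}$ an even integer. After all three changes,
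\[
\pi^2(N^2-L/N)\equiv O(N^{-3}),\qquad N^5\equiv O(N^{-5})\pmod{2\pi}.
\]
The total change tends to zero, so the limits of $Nv_k$ are unaffected and (\ref{close}) still holds. For $n=O(N)$ we now have
\begin{equation}
F(\pi n)-Ng(\pi n/N)=N^5+\pi^2(N^2-L/N)\,n^2\equiv O(N^{-1})\pmod{2\pi}.
\label{alias}
\end{equation}

\emph{Sampling.} Let $\Phi$ be given by (\ref{Phi}) and (\ref{Fpoly}), with $\psi=0$. For $|s|\le NT+\pi$ we have $G=N^5+O(N^4)$, and the derivatives of $G$ are $O(N^3)$. Apply Lemma~\ref{L2} with $A=N^2$. Each of the $O(N)$ complete cells contributes
\[
\sqrt{2\pi/N}\cos(F(\pi n)-\pi/4)+O(N^{-3/2}),
\]
and each of the two end cells contributes $O(N^{-1/2})$. By (\ref{alias}), uniformly for $t\in J$,
\begin{equation}
N^3\int_{-T}^t\cos\Phi(N\tau)\,d\tau=Z_N(t)+O(N^{-1/2}).
\label{model}
\end{equation}

\emph{Passing to polynomials.} For $|z|\le M/2$ we have $M\arcsin(z/M)=z+O(|z|^3/M^2)$. Hence both $C_M(z)-\cos z$ and $C_M'(z)+\sin z$ are $O((1+|z|^3)N^{-20})$. For $\tau\in J$, the argument of the outer $C_M$ in (\ref{pM}) is therefore $\Phi(N\tau)+O(N^{-12})$, which is $O(N^5)$. It follows that
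\[
p_M'(\tau)=N^3\cos\Phi(N\tau)+O(N^{-2}).
\]
By (\ref{model}), $p_M(t)-p_M(-T)=Z_N(t)+o(1)$ uniformly on $J$. Since $L$ may be arbitrarily large in (\ref{close}), the proof is complete. \epf

\section{Universal functions}\label{SecY}

We now let time itself supply the large parameter. Take $F(s)=2\pi^{-3}s^4+2\pi s$ in (\ref{Phi}), and define the entire functions
\begin{equation}
Y_\psi(t)=\int_0^te^{5\tau/2}\cos\Bigl(F(e^\tau)\cos(e^\tau-\psi)-F'(e^\tau)\sin(e^\tau-\psi)\Bigr)\,d\tau .
\label{Y}
\end{equation}

\begin{proposition}\label{P2}
For every $\psi$ in a dense $G_\delta$ subset of $\R$, the translates $Y_\psi(t+a)$, $a>0$, form a universal family.
\end{proposition}

\pf Fix $T\ge1$, $\varepsilon>0$, a Lipschitz function $f$ on $[-T,T]$, and $\psi_0=\pi\rho$ with $\rho\in\Q$. We will find $\psi$ arbitrarily close to $\psi_0$ such that some translate of $Y_\psi$ is at distance less than $2\varepsilon$ from $f$.

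\emph{Sampling.} For real $t$ we have $Y_\psi(t)=\int_1^{e^t}s^{3/2}\cos\Phi(s)\,ds$, and $G(s)=2\pi^{-3}s^4+24\pi^{-3}s^2+2\pi s$. Lemma~\ref{L2} applies, with $A=s^{3/2}$ and an absolute $K$, to all cells that meet $[5,\infty)$. The $n$th cell contributes $\pi^2s_n^{-1/2}\cos(F(s_n)-\pi/4)+O(s_n^{-5/2})$. So for $5\le\sigma\le\sigma'$, with an absolute implied constant,
\begin{equation}
Y_\psi(\ln\sigma')-Y_\psi(\ln\sigma)=\pi^2\sum_{\sigma<s_n\le\sigma'}s_n^{-1/2}\cos\bigl(F(s_n)-\pi/4\bigr)+O(\sigma^{-1/2}).
\label{Ysum}
\end{equation}

\emph{The staircase.} Put
\begin{equation}
\psi=\psi_0+\frac{\pi^3}{12N^2},\qquad \gamma_n=2\pi(n+\rho)^4,\qquad g(u)=\tfrac23u^3+2\pi u .
\end{equation}
Since $\rho$ is rational, $e^{i\gamma_n}$ has some period $q$. Expanding $\gamma_n=2\pi^{-3}(s_n-(\psi-\psi_0))^4$ gives, for $s_n\ge1$ and $N\ge1$,
\begin{equation}
F(s_n)=\gamma_n+Ng(s_n/N)+O(s_n^2N^{-4}).
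\label{alias2}
\end{equation}
Choose $\delta>0$ so that $[\pi,\pi+\delta^2]$ contains no multiple of $1/q$. For a large number $a$, to be fixed later, take
\[
J=[\delta,e^{a+T}],\qquad b(u)=\kappa u^{-1/2},\qquad \kappa=\sqrt{\pi^3/2}.
\]
By (\ref{Ysum}) and (\ref{alias2}), uniformly for $u\in J$ as $N\to\infty$,
\begin{equation}
Y_\psi(\ln(Nu))-Y_\psi(\ln(N\delta))=Z_N(u)+o(1).
\label{YZ}
\end{equation}
The data of Lemma~\ref{L3} are
\begin{equation}
u_k=\sqrt{k/q-\pi}>\delta,\qquad v_k=-\tfrac43(k/q-\pi)^{3/2},\qquad d_k=\kappa|c_k|/u_k .
\label{data}
\end{equation}
By Lemma~\ref{L4}, with $\xi=\pi$ and $\ell_k=k/q-X$, the $v_k$ are linearly independent over $\Q$.

\emph{The starting value.} For $u=(\pi x+\psi)/N\in[0,\delta]$, the derivative of (\ref{varphi}) is $u^2+\pi-k_0/q$. It stays at a fixed positive distance from the integers. By (\ref{vdc}) and (\ref{four}), the sums of $e^{i\gamma_n+iNg(s_n/N)}$ over subintervals of $0<s_n\le N\delta$ are bounded independently of $N$. Partial summation in (\ref{Ysum}), together with (\ref{alias2}), gives
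\[
Y_\psi(\ln(N\delta))-Y_\psi(\ln\sigma)=O(\sigma^{-1/2}+N^{-3/2})\qquad(5\le\sigma\le N\delta),
\]
with a constant that depends only on $q$ and $\delta$. Fix $\sigma$ large enough and put $y_0=Y_{\psi_0}(\ln\sigma)$. Since $\psi\to\psi_0$, we obtain
\begin{equation}
\limsup_{N\to\infty}|Y_\psi(\ln(N\delta))-y_0|\le\varepsilon .
\label{start}
\end{equation}
Note that $y_0$ does not depend on $a$.

\emph{The choice of phases.} Extend $f$ continuously to $[-T-1,T]$, linearly on the added interval, with $f(-T-1)=y_0$. Put $\tau_k=\ln u_k-a$ and $J'=[e^{a-T-1},e^{a+T}]$. For $u_k\in J'$ we have $d_k=O(e^{-a})$.

By (\ref{four}), some residue $k_0$ has $|c_{k_0}|\ge q^{-1/2}$. The points $\tau_k$ with $k\equiv k_0\pmod q$ and $u_k\in J'$ cut $[-T-1,T]$ into pieces of length $O(e^{-2a})$, and they have $d_k\ge\kappa q^{-1/2}e^{-a-T}$. For large $a$ we can therefore choose their angles $\theta_k$ as in (\ref{steer}). For every other $k\in H$ take $\theta_k=\pi/2$.

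Let $N\to\infty$ along a sequence on which $Nv_k+\chi_k\to\theta_k$ modulo $2\pi$ for all $k\in H$. Lemma~\ref{L3}, (\ref{steer}), (\ref{YZ}) and (\ref{start}) give
\[
\limsup\;\sup_{|t|\le T}|Y_\psi(t+a+\ln N)-f(t)|\le\varepsilon+O(e^{-a}).
\]
For large $a$ the right side is less than $2\varepsilon$, as required.

Thus the set of $\psi$ for which some translate by a positive shift is at distance less than $2\varepsilon$ from $f$ on $[-T,T]$ is dense. It is open, because $Y_\psi(t)$ is jointly continuous. Intersect these sets over $f\in\Q[t]$ and positive integers $T$ and $1/\varepsilon$. Baire's theorem completes the proof. \epf

\section{Universal systems of differential equations}\label{SecSys}

We now find the equations. As in \cite{Bosh,BR}, a common equation for a whole family comes from a count of transcendence degree.

For the functions (\ref{Y}), put $w=e^{t/2}$, $x_1+ix_2=e^{i(w^2-\psi)}$ and $x_3+ix_4=e^{i\Phi(w^2)}$. Together with $y=Y_\psi$, they solve the polynomial system
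\begin{align}
w'&=w/2,\nonumber\\
x_1'&=-w^2x_2,& x_2'&=w^2x_1,\nonumber\\
x_3'&=w^2G(w^2)\,x_2x_4,& x_4'&=-w^2G(w^2)\,x_2x_3,\label{sys}\\
y'&=w^5x_3,\nonumber
\end{align}
where $G(s)=2\pi^{-3}s^4+24\pi^{-3}s^2+2\pi s$. The parameter $\psi$ enters only through the initial condition. Each line is linear once the preceding lines are solved, so every solution of (\ref{sys}) is entire. Our solutions lie on the four-dimensional invariant manifold $x_1^2+x_2^2=x_3^2+x_4^2=1$.

\medskip
\noindent\emph{Proof of Theorem~\ref{T2}.} The ring
\[
\Q(\pi)[w,x_1,\dots,x_4]\big/(x_1^2+x_2^2-1,\;x_3^2+x_4^2-1)
\]
is an integral domain of transcendence degree three over $\Q(\pi)$. By (\ref{sys}), the derivatives $y',y'',y''',y''''$ are represented by four fixed elements of this ring. They are algebraically dependent over $\Q(\pi)$. Clearing denominators gives an equation (\ref{eqT2}) satisfied by every $Y_\psi$. Now apply Proposition~\ref{P2}. \epf

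The same ring has transcendence degree four over $\Q$. Hence the $Y_\psi$ also satisfy a fifth-order equation of Rubel's form with integer coefficients.

\medskip
\noindent\emph{Proof of Theorem~\ref{T1}.} With $F$ as in (\ref{Fpoly}), put
\[
x_1=C_M(Nt),\quad x_2=C_M'(Nt),\quad z=F(Nt)x_1+F'(Nt)x_2,\quad x_3=C_M(z),\quad x_4=C_M'(z).
\]
The identity $(M^2-z^2)C_M'(z)^2=M^2(1-C_M(z)^2)$ gives
\begin{equation}
x_2^2=\frac{M^2(1-x_1^2)}{M^2-N^2t^2},\qquad x_4^2=\frac{M^2(1-x_3^2)}{M^2-z^2}.
\label{rel}
\end{equation}
Differentiating that identity, we find for $y=p_M+c$
\begin{align}
x_1'&=Nx_2,& x_2'&=N\,\frac{Ntx_2-M^2x_1}{M^2-N^2t^2},\nonumber\\
x_3'&=z'x_4,& x_4'&=z'\,\frac{zx_4-M^2x_3}{M^2-z^2},\label{sys2}\\
y'&=N^3x_3 .\nonumber
\end{align}

Now treat $t,N,x_1,\dots,x_4$ as indeterminates, with $M=N^{10}$. Let $\mathcal B$ be the ring obtained from $\Q[t,N,x_1,\dots,x_4]$ by inverting $N$, $M^2-N^2t^2$ and $M^2-z^2$, and imposing (\ref{rel}).

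The first right side in (\ref{rel}) has a simple zero at $x_1=1$. It is therefore not a square, and adjoining $x_2$ gives a quadratic field extension of $\Q(t,N,x_1)$. In this field $z\ne\pm M$, because the coefficient of $x_2$ in $z$ is nonzero. After we adjoin the indeterminate $x_3$, the second right side is a nonsquare for the same reason. Thus $\mathcal B$ is an integral domain of transcendence degree four over $\Q$.

For each even $M\ge2$, substituting $N=M^{1/10}$ and the actual polynomials $x_j(t)$ defines a homomorphism $\mathcal B\to\R(t)$. Indeed, no denominator vanishes identically, since $z(0)=N^5\ne\pm M$. Repeated use of (\ref{sys2}) gives elements $\beta_j\in\mathcal B$, independent of $M$, whose images are $p_M^{(j)}$.

The five elements $t,\beta_1,\dots,\beta_4$ are algebraically dependent over $\Q$. This gives an equation (\ref{eqT1}) satisfied by every $p_M+c$. The five elements $\beta_1,\dots,\beta_5$ give the equation of Rubel's form. Proposition~\ref{P1} proves the first two assertions.

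For the last assertion, keep $M$ fixed in (\ref{pM}) and replace $N$ and $c$ by nearby rational numbers. By continuity this gives a universal family in $\Q[t]$. Repeat the argument with $M$ and $N$ as independent indeterminates. The transcendence degree becomes five, so both orders increase by one. \epf

\section{Noisy functions}

The authors of \cite{GHG} sought universal systems whose solutions behave like $\delta$-correlated noise. For the system (\ref{sys}) this holds in the form of a functional limit theorem. Limit theorems for the paths of other exponential sums, with non-Gaussian limits, are proved in \cite{KS,CM}.

Let $N$ be uniformly distributed in $[R,2R]$, put $\psi=\pi^3/(12N^2)$, and define
\begin{equation}
X_{a,R}(t)=Y_\psi(t+a+\ln N)-Y_\psi(a+\ln N),\qquad 0\le t\le T .
\end{equation}
This is the $y$ component of a solution of (\ref{sys}) with a random initial condition.

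\begin{theorem}\label{T3}
Let $B$ be standard Brownian motion, and let ${\rm dist}$ be the Prokhorov distance between laws on $C[0,T]$. Then
\begin{equation}
\lim_{a\to\infty}\;\limsup_{R\to\infty}\;{\rm dist}\bigl(X_{a,R},\,\sqrt{\pi^3/2}\;B\bigr)=0 .
\end{equation}
\end{theorem}

\pf Use Section~\ref{SecY} with $\rho=0$, so that $q=1$, $c_k=1$ and $\chi_k=0$. By (\ref{YZ}), (\ref{data}) and Lemma~\ref{L3} with $J'=[e^a,e^{a+T}]$,
\[
X_{a,R}(t)=\kappa\sum_{0<\tau_k\le t}\frac{\cos Nv_k}{\sqrt{k-\pi}}+O(e^{-a})+o(1),\qquad \tau_k=\tfrac12\ln(k-\pi)-a,
\]
uniformly in $t$ and $N$ as $R\to\infty$. Linear interpolation between the jumps changes the sum by $O(e^{-a})$. The resulting polygon is a continuous function of the finitely many angles $Nv_k$. As $R\to\infty$ it converges in law to the same polygon with independent uniform angles.

The increments of this last polygon are independent, centered and $O(e^{-a})$. Their total variance up to time $t$ is
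\[
\frac{\kappa^2}{2}\sum_{e^{2a}<k-\pi\le e^{2a+2t}}\frac1{k-\pi}=\kappa^2t+O(e^{-2a}).
\]
Prokhorov's invariance principle \cite{Pro} applies to triangular arrays of independent centered variables that satisfy Lindeberg's condition. It states that their polygons, parametrized by accumulated variance, converge in law to Brownian motion. Lindeberg's condition holds here because the increments tend to zero uniformly as $a\to\infty$. The accumulated variance tends uniformly to $\kappa^2t$, so the limit is $\kappa B$. \epf

Consequently, in the same iterated limit, $y'=w^5x_3$ converges in law as a generalized function to Gaussian white noise with correlation $D\,\delta(t-t')$, where $D=\pi^3/2$.

\section{Approximation on the whole line}

One more order gives uniform approximation on $\R$ by entire solutions, for uniformly continuous targets. Here we use an exponentially growing phase, as in (\ref{bosh}), and the classical nested-interval argument for lacunary sequences.

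\begin{theorem}\label{T4}
There is a fifth-order equation of Rubel's form, with integer coefficients, such that every uniformly continuous $f:\R\to\R$ is a uniform limit on $\R$ of its entire solutions.
\end{theorem}

\pf Take $F(s)=\cosh^2s$ in (\ref{Phi}), so that $G=5F-2$. For $\psi\in I_*=[\pi/5,3\pi/10]$ put
\begin{equation}
W_\psi(s)=\int_0^s\cosh r\,\cos\Phi(r)\,dr,\qquad \mu=\sqrt{2\pi/5}.
\end{equation}
List the numbers $|s_n|$ in increasing order as $r_{2i}=\pi i+\psi$ and $r_{2i+1}=\pi(i+1)-\psi$, for $i\ge0$. Let $\Theta_j=\cosh^2r_j-\pi/4$.

Lemma~\ref{L2} applies to every cell, with $A=\cosh s$ and an absolute $K$. The cell belonging to $r_j$ contributes $\mu\cos\Theta_j+O(e^{-r_j})$, and any part of a cell contributes $O(1)$. Hence, for $m\ge0$ and $\pi m\le s\le\pi(m+1)$,
\begin{equation}
W_\psi(s)=\mu\sum_{i<m}\cos\Theta_{2i}+O(1),\qquad W_\psi(-s)=-\mu\sum_{i<m}\cos\Theta_{2i+1}+O(1).
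\label{Wsum}
\end{equation}

Let $h$ have Lipschitz constant at most $\mu/(2\pi)$ on $\R$, with $h(0)=0$. We claim that $|W_\psi-h|\le C$ on $\R$ for some $\psi$, where $C$ is absolute. By (\ref{Wsum}), it suffices to bound the errors
\[
e_{2m}=\mu\sum_{i<m}\cos\Theta_{2i}-h(\pi m),\qquad e_{2m+1}=\mu\sum_{i<m}\cos\Theta_{2i+1}+h(-\pi m).
\]
They satisfy $e_0=e_1=0$ and $|e_{j+2}-e_j-\mu\cos\Theta_j|\le\mu/2$.

Each $\Theta_j$ is monotone in $\psi$, with $|d\Theta_j/d\psi|=\sinh2r_j$. Since $r_{j+1}-r_j\ge2\pi/5$, we have $|d\Theta_{j+1}/d\psi|\ge4|d\Theta_j/d\psi|$. Fix $j_0$ such that $\Theta_{j_0}(I_*)$ has length at least $8\pi/3$, and put $I_{j_0}=I_*$.

Suppose that $\Theta_j(I_j)$ has length at least $8\pi/3$. Choose $\epsilon_j=\pm1$ so that $\epsilon_je_j\le0$ at the midpoint of $I_j$. There is a closed interval $I_{j+1}\subset I_j$ on which $\epsilon_j\cos\Theta_j\ge1/2$ and whose image under $\Theta_j$ has length $2\pi/3$. Then $\Theta_{j+1}(I_{j+1})$ has length at least $8\pi/3$, so the construction continues. Let $\psi$ lie in all the $I_j$.

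For $j>j_0$, the error $e_j$ involves only angles $\Theta_i$ with $i<j$. Its oscillation on $I_j$ is therefore at most
\[
\mu\,\frac{2\pi}{3}\,(1+4^{-1}+4^{-2}+\cdots)<3\mu .
\]
So if $|e_j(\psi)|>3\mu$, then $\epsilon_j$ and $e_j(\psi)$ have opposite signs, and $|e_{j+2}(\psi)|\le|e_j(\psi)|$. In all cases $|e_{j+2}-e_j|\le3\mu/2$. Hence the $e_j(\psi)$ are bounded by an absolute constant, which proves the claim.

Now let $f$ be Lipschitz on $\R$. For large $\omega$, the claim applies to $h(s)=\omega\,(f(s/\omega^2)-f(0))$. Thus, for some $\psi$, the entire function
\begin{equation}
y(t)=f(0)+\omega^{-1}W_\psi(\omega^2t)
\label{whole}
\end{equation}
satisfies $|y-f|\le C/\omega$ on $\R$. Every uniformly continuous function is a uniform limit of Lipschitz functions, namely its linear interpolants on fine equally spaced grids.

Finally, put $s=\omega^2t$. Each derivative $y',y'',\dots$ of (\ref{whole}) is a fixed polynomial over $\Q$ in $\omega$ and the three pairs
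\[
(\cosh s,\sinh s),\qquad(\cos(s-\psi),\sin(s-\psi)),\qquad(\cos\Phi(s),\sin\Phi(s)).
\]
Each pair lies on a fixed conic, so the corresponding ring has transcendence degree four. As in Section~\ref{SecSys}, the derivatives $y',\dots,y^{(5)}$ satisfy one nontrivial relation over $\Z$. \epf

\section{Conclusions}

We have shown that universality on compact intervals occurs at Rubel's order four without any gluing of solutions. The order for entire solutions falls from seven to four, and one solution with its translates suffices. The order for polynomial solutions falls from nineteen to four.

The entire solutions come from the explicit system (\ref{sys}), which is solvable by quadratures and produces white noise in a limit. At order five, entire solutions approximate every uniformly continuous function on the whole line.

Equation (\ref{eqT1}) is allowed to contain $t$, and equation (\ref{eqT2}) is allowed to contain $\pi$. If both are excluded, our constructions give order five. We do not know whether order four is then possible, and we have proved no lower bound on the order. We also do not know whether entire solutions of one equation can approximate all continuous functions uniformly on $\R$, as the real-analytic solutions of \cite{LR,BP} do.

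\end{document}
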